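\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp inequalities for singular values]{Sharp majorization and rearrangement inequalities for singular values of Hankel operators on Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the symbols that are extremal for the singular values of Hankel operators. On the standard Bergman spaces $A^2_\alpha$, $\alpha\ge0$, the squared singular values of $H_{\bar\phi}$ are majorized by those of a M\"obius symbol with the same Dirichlet integral. Hence, among simply connected domains of given area, the disc maximizes every partial sum of the squared singular values of $H_{\bar z}$. On the Fock space we prove, for general symbols $f$, that these partial sums do not decrease when $\bar\partial f$ is replaced by its symmetric rearrangement. We also show that Putnam's inequality holds with half its constant on every planar domain and for every $C^2$ subharmonic weight. The main tool is a rearrangement theorem for positive operators on Bergman spaces, proved by a degree argument on a Grassmannian.
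\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\Omega\subset\C$ be a domain, $dA$ the area measure and $\omega$ a weight. Let $A^2_\omega$ be the space of holomorphic functions in $L^2(\omega\,dA)$, and $P$ the orthogonal projection onto it. The Hankel operator with symbol $f$ is
$$H_fg:=fg-P(fg),$$
and $s_0(H_f)\ge s_1(H_f)\ge\cdots$ are its singular values. For $\Omega=\D$ and $\omega=\frac{\alpha+1}{\pi}(1-|z|^2)^\alpha$ we obtain the standard Bergman space $A^2_\alpha$. For $\Omega=\C$ and $\omega=\frac1\pi e^{-|z|^2}$ we obtain the Fock space $F^2$. For $\phi$ holomorphic on $\D$ we put $D(\phi):=\frac1\pi\int_\D|\phi'|^2dA$.

A central problem is to read the sequence $\{s_n(H_f)\}$ off the symbol. Three earlier results are our point of departure.
\begin{enumerate}
\item[(A)] J. Arazy, S. Fisher and J. Peetre \cite{AFP} proved that on $A^2_\alpha$, for every $\alpha>-1$,
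\begin{equation}\label{AFP}
\sum_{j\ge0}s_j(H_{\bar\phi})^2=D(\phi).
\end{equation}
\item[(B)] M. Bourass, O. El-Fallah, I. Marrhich and H. Naqos \cite{BEMN} compared $s_n(H_{\bar\phi})$ with the rearrangement of the invariant derivative of $\phi$. For radial weights they showed that $\phi=z$ has the fastest possible decay: $s_n(H_{\bar\phi})=o(s_n(H_{\bar z}))$ only when $\phi$ is constant.
\item[(C)] Following D.H. Luecking \cite{Lu} and Z. Hu--J.A. Virtanen \cite{HV}, Z. Fan, X. Wang and Z. Zeng \cite{FWZ} treated general symbols. They bounded $\tr h(|H_f|)$, for convex $h$, in terms of the rearrangement of the IDA function of $f$. See \cite{LWX} for approximation numbers on Fock spaces.
\end{enumerate}

The comparisons in (B) and (C) hold up to unspecified constants. They suggest two exact questions. Is $\bar z$ the extremal anti-analytic symbol at every index $n$? Does rearranging a general symbol increase the singular values, as it increases the solution of Poisson's equation in Talenti's theorem \cite{Ta}?

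To our knowledge, the first question has been answered only for the largest singular value. Since $H_{\bar\phi}^*H_{\bar\phi}$ is the self-commutator of multiplication by $\phi$, Putnam's inequality \cite{Pu} gives $\|H_{\bar\phi}\|^2\le A(\phi(\Omega))/\pi$. S. Bell, T. Ferguson and E. Lundberg \cite{BFL} conjectured that the constant can be halved on Bergman spaces. J.-F. Olsen and M.C. Reguera \cite{OR} proved that
\begin{equation}\label{OR}
\|H_{\bar\phi}\|^2\le\frac{D(\phi)}{\alpha+2}\qquad\text{on }A^2_\alpha.
\end{equation}
This confirms the conjecture for univalent symbols on simply connected domains; see \cite{FK} for the extremal domains. We know of no earlier answer to the second question.

\subsection{Our results}
On $A^2_\alpha$ the squared singular values of $H_{\bar z}$ are
$$\sigma_j=\frac{\alpha+1}{(j+\alpha+1)(j+\alpha+2)},\qquad\text{and}\qquad \sum_{j<n}\sigma_j=\frac{n}{n+\alpha+1}.$$
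Our first main result answers the first question for all $n$.

\begin{theorem}\label{main}
Let $\alpha\ge0$, and let $\phi$ be holomorphic on $\D$ with $0<D(\phi)<\infty$. Then, on $A^2_\alpha$,
$$\sum_{j<n}s_j(H_{\bar\phi})^2\le\frac{n}{n+\alpha+1}\,D(\phi)\qquad\text{for all }n\ge1.$$
Equality holds for some $n$ if and only if $\phi$ is a M\"obius transformation, and then it holds for all $n$.
\end{theorem}

The case $n=1$ is \eqref{OR}, and the limit $n\to\infty$ corresponds to \eqref{AFP}.

\begin{coro}\label{cor}
Under the assumptions of Theorem \ref{main} the following sharp inequalities hold.
\begin{enumerate}
\item For every $n$, $\displaystyle\sum_{j\ge n}s_j(H_{\bar\phi})^2\ge\frac{\alpha+1}{n+\alpha+1}D(\phi)$.
\item If $h$ is increasing and convex with $h(0)=0$, then
$$\sum_jh\big(s_j(H_{\bar\phi})^2\big)\le\sum_jh\big(D(\phi)\sigma_j\big).$$
\item $\|H_{\bar\phi}\|_{S^p}\le D(\phi)^{1/2}\|H_{\bar z}\|_{S^p}$ for $p\ge2$. The reverse inequality holds for $0<p\le2$.
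\end{enumerate}
Moreover, if $\Omega$ is a bounded simply connected domain, then on the unweighted space $A^2(\Omega)$
\begin{equation}\label{iso}
\sum_{j<n}s_j(H_{\bar z})^2\le\frac{n}{n+1}\cdot\frac{A(\Omega)}{\pi},
\end{equation}
with equality only for discs.
\end{coro}

\begin{remark}
Part (1) is an exact, non-asymptotic form of the critical decay theorem in (B). The family \eqref{iso} joins two classical inequalities. For $n=1$, testing on the constant function gives Saint-Venant's inequality for the torsional rigidity \cite{OR}. If $\partial\Omega$ is smooth of length $L$, then $ns_n(H_{\bar z})\to L/2\pi$ by \cite{BEMN}, and letting $n\to\infty$ in (1) gives $L^2\ge4\pi A(\Omega)$.
\end{remark}

We turn to general symbols. As in \cite{HV,FWZ}, $\mathcal S$ is the class of $f$ such that $fg$ is square integrable for every finite combination $g$ of reproducing kernels.

\begin{definition}
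Let $f$ be a function on $\C$ with $q:=\bar\partial f\in L^2(\C)+L^\infty(\C)$. Let $q^*$ be the non-increasing rearrangement of $|q|$ with respect to $dA/\pi$. We set
$$Q(t):=\int_0^tq^*(x)\,dx,\qquad f^{\#}(z):=\frac{Q(|z|^2)}{z}.$$
Thus $\bar\partial f^\#=q^*(|z|^2)$ is the symmetric decreasing rearrangement of $|\bar\partial f|$.
\end{definition}

\begin{theorem}\label{fock}
Let $f\in\mathcal S$ and $\bar\partial f\in L^2(\C)+L^\infty(\C)$. Then, on $F^2$,
$$\sum_{j<n}s_j(H_f)^2\le\sum_{j<n}s_j(H_{f^\#})^2\qquad\text{for all }n\ge1.$$
The right-hand side is explicit:
\begin{equation}\label{explicit}
s_j(H_{f^\#})^2=\frac1{j!}\,\inf_{c\in\C}\int_0^\infty|Q(t)-c|^2\,t^{j-1}e^{-t}\,dt .
\end{equation}
\end{theorem}

This answers the second question on $F^2$. Since $f^\#$ is itself an admissible symbol, no better bound for these partial sums can be given in terms of the distribution of $|\bar\partial f|$.

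For the largest singular value we can remove all assumptions on the domain.

\begin{theorem}\label{putnam}
Let $\Omega\subset\C$ be any domain, and let $\omega=e^{-\varphi}$ with $\varphi\in C^2(\Omega)$ subharmonic. For every bounded holomorphic function $\phi$ on $\Omega$,
$$\|H_{\bar\phi}\|^2\le\frac{A(\phi(\Omega))}{2\pi}\qquad\text{on }A^2_\omega.$$
The constant is attained for $\Omega=\D$, $\varphi=0$ and $\phi=z$.
\end{theorem}

\begin{remark}
The area is counted without multiplicity, as in Putnam's inequality. So for non-univalent $\phi$ Theorem \ref{putnam} improves \eqref{OR} even on the unweighted space of the disc. It also gives \eqref{iso} with $n=1$ for multiply connected domains. Two cases remain open here: \eqref{iso} for multiply connected domains when $n\ge2$, and Theorem \ref{main} for $-1<\alpha<0$ when $n\ge2$.
\end{remark}

\subsection{Difficulties and our strategy}
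The arguments behind (B) and (C) dominate $H_f^*H_f$ by a Toeplitz operator and then pass to a lattice. Both steps lose constants. The proof of \eqref{OR} is a power series computation for one test function, and it does not see the orthogonality of $n$ test functions.

We replace the first step by an identity. It writes the quadratic form of $H_{\bar\phi}^*H_{\bar\phi}$ as a positive combination of traces on the spaces $A^2_{\alpha+k}$, $k\ge1$. Test functions are carried from one space to the next by the map $\Phi$ that divides the kernel of an operator by $1-z\bar w$.

The heart of the paper is Theorem \ref{passive}: among positive operators with given eigenvalues, the diagonal one with decreasing entries has the largest image under $\Phi$, in the sense of majorization. Its proof needs a test subspace satisfying two opposite sign conditions. We obtain this subspace from the surjectivity of a map of a Grassmannian into itself.

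Theorem \ref{passive} is an analogue for $SU(1,1)$ of two known results. E. Lieb and J.P. Solovej \cite{LS} proved majorization by coherent states for $SU(2)$. G. De Palma, D. Trevisan and V. Giovannetti \cite{DTG} proved the corresponding rearrangement theorem for Gaussian channels. From these works we take the formulation, the word ``passive'' and the passage to the classical limit in Corollary \ref{husimi}. Their proofs, by normal ordering and by a semigroup, are different from ours. Theorem \ref{putnam} refines the proof of Putnam's inequality by S. Axler and J. Shapiro \cite{AS}, which uses the Cauchy transform.

\subsection{Organization of our paper}
Section \ref{pre} fixes notation. Section \ref{rear} proves the rearrangement theorem. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{berg}, Theorem \ref{fock} in Section \ref{secfock}, and Theorem \ref{putnam} in Section \ref{secput}.

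\section{Preliminaries}\label{pre}
\subsection{Notation}
We write $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$. For $\nu>0$, let $\cH_\nu$ be the Hilbert space on $\D$ with reproducing kernel $K_w(z)=(1-z\bar w)^{-\nu}$. Its monomials are orthogonal, with $\|z^j\|_\nu^2=j!/(\nu)_j$. Thus $A^2_\alpha=\cH_{\alpha+2}$. For $\nu>1$,
$$\|h\|_\nu^2=(\nu-1)\int_\D|h|^2(1-|z|^2)^\nu d\lambda,\qquad d\lambda:=\frac{dA}{\pi(1-|z|^2)^2},$$
and therefore
\begin{equation}\label{step}
\|h\|_\nu^2-\|zh\|_\nu^2=\frac{\nu-1}{\nu}\|h\|_{\nu+1}^2 .
\end{equation}
The disc $\{|z|^2<y/(1+y)\}$ has $\lambda$-measure $y$.

We denote by $P_V$ the orthogonal projection onto $V$, and by $P_n$ the one onto the polynomials of degree less than $n$. An operator $X$ on $\cH_\nu$ has kernel $X(z,w):=\langle XK_w,K_z\rangle$ and Berezin transform $\widetilde X(z):=X(z,z)(1-|z|^2)^\nu$. In the variable $y=|z|^2/(1-|z|^2)$, the function $\widetilde P_n$ equals
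$$b_{n,\nu}(y):=\sum_{i<n}\frac{(\nu)_i}{i!}\frac{y^i}{(1+y)^{\nu+i}} .$$
Differentiation shows that $b_{n,\nu}'<0$ on $(0,\infty)$, and $b_{n,\nu}(y)\to0$ as $y\to\infty$.

\subsection{Singular values and majorization}
For a bounded operator $X$, let $s_j(X)$ be its distance to the operators of rank at most $j$, and let $S_m(X):=\sum_{j<m}s_j(X)$. If $X\ge0$, then $S_m(X)=\sup_{\dim V=m}\tr(P_VX)$. We write $X\prec_wY$ if $S_m(X)\le S_m(Y)$ for all $m$.

\begin{definition}
A positive operator is \emph{passive} if it is diagonal in the monomial basis and its diagonal entries are non-increasing.
\end{definition}

\begin{lemma}\label{abel}
Let $X,Y\ge0$ and let $X^0,Y^0$ be passive, with $X^0\neq0$ of trace class. If $X\prec_wX^0$ and $Y\prec_wY^0$, then $\tr(XY)\le\tr(X^0Y^0)$. In case of equality, $S_m(Y)=S_m(Y^0)$ for some $m\ge1$.
\end{lemma}
\begin{proof}
Let $x_j,y_j,x_j^0$ be the singular values of $X,Y,X^0$. Summation by parts gives
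$$\tr(XY)\le\sum_jx_jy_j\le\sum_jx^0_jy_j=\sum_{m\ge1}(x^0_{m-1}-x^0_m)S_m(Y).$$
With $Y^0$ in place of $Y$, the last sum is $\tr(X^0Y^0)$.
\end{proof}

\subsection{The map $\Phi$}
Let $\nu>1$, and let $Z_r:\cH_\nu\to\cH_{\nu+1}$ be multiplication by $z^r$. For $\varrho\ge0$ on $\cH_\nu$ we define an operator on $\cH_{\nu+1}$ by
$$\Phi\varrho:=\sum_{r\ge0}Z_r\varrho Z_r^*,\qquad\text{that is,}\qquad(\Phi\varrho)(z,w)=\frac{\varrho(z,w)}{1-z\bar w}.$$
Then $\Phi I=I$, so $\|\Phi\varrho\|\le\|\varrho\|$. The map $\Phi$ preserves the Berezin transform, and \eqref{step} gives $\tr\Phi\varrho=\frac{\nu}{\nu-1}\tr\varrho$. We write $\Phi^k$ for the composition of $k$ such maps, from $\cH_\nu$ to $\cH_{\nu+k}$. It divides the kernel by $(1-z\bar w)^k$.

\section{A rearrangement theorem for positive operators}\label{rear}
Throughout this section $\nu>1$ and $c:=(\nu-1)/\nu$.

\begin{theorem}\label{passive}
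Let $\varrho\ge0$ and $\sigma$ be trace class operators on $\cH_\nu$, with $\sigma$ passive and $\varrho\prec_w\sigma$. Then $\Phi\sigma$ is passive and $\Phi\varrho\prec_w\Phi\sigma$.
\end{theorem}

\subsection{The choice of a test subspace}
Fix $1\le m<N$. Let $\cP$ be the space of polynomials of degree less than $N$. It carries the two inner products of $\cH_\nu$ and $\cH_{\nu+1}$. Let $T$ be the truncated shift on $\cP$, given by $Tz^j=z^{j+1}$ for $j<N-1$ and $Tz^{N-1}=0$.

For an $m$-dimensional subspace $V\subset\cP$, let $P_V$ be the projection in $\cH_\nu$. Define a self-adjoint operator $B_V$ on $(\cP,\|\cdot\|_{\nu+1})$ by
$$\langle B_Vh,h\rangle_{\nu+1}:=\|P_Vh\|_\nu^2-\|P_VTh\|_\nu^2 .$$
We compute its trace in the monomial basis. Since $\frac{(\nu+1)_j}{j!}-\frac{(\nu+1)_{j-1}}{(j-1)!}=\frac{(\nu)_j}{j!}$ for $j\ge1$,
\begin{equation}\label{trB}
\tr B_V=\sum_{j<N}\frac{(\nu)_j}{j!}\|P_Vz^j\|^2_\nu=m .
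\end{equation}

\begin{lemma}\label{degree}
For every $m$-dimensional subspace $E\subset\cP$ there is an $m$-dimensional subspace $V\subset\cP$ such that $B_V\ge c$ on $E$ and $B_V\le0$ on the orthogonal complement of $E$ in $(\cP,\|\cdot\|_{\nu+1})$.
\end{lemma}
\begin{proof}
For $0\le t\le1$ define $B_{V,t}$ in the same way as $B_V$, with $tT$ in place of $T$. If $h\in V$, then \eqref{step} gives
$$\langle B_{V,t}h,h\rangle_{\nu+1}\ge\|h\|_\nu^2-\|zh\|_\nu^2=c\|h\|_{\nu+1}^2 .$$
If $P_Vh=0$, then $\langle B_{V,t}h,h\rangle_{\nu+1}\le0$. By the min-max principle, $B_{V,t}$ has $m$ eigenvalues in $[c,\infty)$ and $N-m$ eigenvalues in $(-\infty,0]$.

Let $E_t(V)$ be the spectral subspace of $B_{V,t}$ for $[c,\infty)$. Because of the gap $(0,c)$, it depends continuously on $(t,V)$. So $\{E_t\}$ is a homotopy of maps from the Grassmannian of $m$-dimensional subspaces of $\cP$ to itself.

The operator $B_{V,0}$ is positive and its kernel is the $\nu$-orthogonal complement of $V$. Hence $E_0(V)$ is obtained from $V$ by taking the $\nu$-orthogonal complement and then the $(\nu+1)$-orthogonal complement. In particular $E_0$ is a homeomorphism. The Grassmannian is a compact connected oriented manifold without boundary, so $E_1$ has degree $\pm1$ and is surjective. Any $V$ with $E_1(V)=E$ has the required properties.
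\end{proof}

\subsection{Proof of the rearrangement theorem}
\begin{proposition}\label{key}
Let $\varrho\ge0$ be of trace class on $\cH_\nu$ and $X=\Phi\varrho$. Then for every $m\ge1$,
\begin{equation}\label{recursion}
(\nu-1+m)\,S_m(X)\le\nu\,S_m(\varrho)+m\,S_{m-1}(X).
\end{equation}
If $\varrho$ is passive, then $X$ is passive and equality holds.
\end{proposition}
\begin{proof}
Let $N>m$ and let $X_N$ be the compression of $X$ to $\cP$. If $\varrho=g\otimes g$, then $X_N=\sum_r(T^rP_Ng)\otimes(T^rP_Ng)$. For any $V\subset\cP$ we then get a telescoping sum:
$$\tr(B_VX_N)=\sum_{r\ge0}\big(\|P_VT^rP_Ng\|_\nu^2-\|P_VT^{r+1}P_Ng\|_\nu^2\big)=\|P_Vg\|_\nu^2 .$$
By linearity and continuity, $\tr(B_VX_N)=\tr(P_V\varrho)$ for every $\varrho$.

Let $x_0\ge\dots\ge x_{N-1}$ be the eigenvalues of $X_N$, with orthonormal eigenvectors $u_j$. Put $x:=x_{m-1}$ and $E:=\operatorname{span}\{u_j:j<m\}$. Choose $V$ by Lemma \ref{degree}, and put $\beta_j:=\langle B_Vu_j,u_j\rangle_{\nu+1}$. For $j<m$ we have $x_j\ge x$ and $\beta_j\ge c$. For $j\ge m$ we have $x_j\le x$ and $\beta_j\le0$. Also $\sum_j\beta_j=m$ by \eqref{trB}. Therefore
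$$S_m(\varrho)\ge\tr(P_V\varrho)=mx+\sum_j(x_j-x)\beta_j\ge mx+c\sum_{j<m}(x_j-x).$$
This says that
$$\nu S_m(\varrho)\ge(\nu-1)S_m(X_N)+m\,s_{m-1}(X_N).$$
Since $X_N\to X$ in norm and $s_{m-1}=S_m-S_{m-1}$, we obtain \eqref{recursion}.

Now let $\varrho$ be passive, with entries $\varrho_j$. Then $X$ is diagonal, say with entries $x_j$. Comparing coefficients in $\varrho(z,w)=(1-z\bar w)X(z,w)$ gives
$$(\nu+j)\,x_j=\nu\varrho_j+j\,x_{j-1}.$$
So $x_0=\varrho_0$, and $x_j$ is a convex combination of $\varrho_j$ and $x_{j-1}$. By induction $\varrho_j\le x_j\le x_{j-1}$, and $X$ is passive. Summing the relation over $j<m$ gives equality in \eqref{recursion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{passive}]
We have $S_0(\Phi\varrho)=S_0(\Phi\sigma)=0$. The right-hand side of \eqref{recursion} is increasing in $S_m(\varrho)$ and in $S_{m-1}(X)$, and \eqref{recursion} is an equality for $\sigma$. Induction on $m$ gives $S_m(\Phi\varrho)\le S_m(\Phi\sigma)$.
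\end{proof}

In particular, if $V\subset\cH_\nu$ has dimension $n$, then for every $k\ge1$
\begin{equation}\label{iter}
\Phi^kP_V\prec_w\Phi^kP_n,\qquad\text{and }\Phi^kP_n\text{ is passive.}
\end{equation}

\subsection{Berezin transforms of projections}
Letting $k\to\infty$ gives a concentration inequality for orthonormal systems. For $n=1$ it is due to J. Ramos--P. Tilli \cite{RT} and A. Kulikov \cite{Ku}.

\begin{coro}\label{husimi}
Let $V\subset\cH_\nu$ have dimension $n$. For every measurable $E\subset\D$,
\begin{equation}\label{conc}
\int_E\widetilde P_V\,d\lambda\le\int_0^{\lambda(E)}b_{n,\nu}(y)\,dy .
\end{equation}
Consequently, if $u\ge0$ has non-increasing rearrangement $u^*$ with respect to $\lambda$, then
\begin{equation}\label{conc2}
\int_\D u\,\widetilde P_V\,d\lambda\le\int_0^\infty u^*(y)\,b_{n,\nu}(y)\,dy.
\end{equation}
\end{coro}
\begin{proof}
We may assume that $0<\lambda(E)<\infty$. Put $\mu=\nu+k$. The Toeplitz operator $T_E$ with symbol $\chi_E$ on $\cH_\mu$ satisfies $0\le T_E\le I$ and $\tr T_E=(\mu-1)\lambda(E)$. Let $m$ be the smallest integer with $m\ge\tr T_E$. Since $\Phi^k$ preserves the Berezin transform, \eqref{iter} gives
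$$(\mu-1)\int_E\widetilde P_V\,d\lambda=\tr(T_E\,\Phi^kP_V)\le S_m(\Phi^kP_V)\le\sum_{j<m}x_j .$$
Here $x_j\in[0,1]$ are the diagonal entries of $\Phi^kP_n$, namely
$$x_j=\sum_{i\le\min(j,n-1)}\frac{(\nu)_i}{i!}\,\frac{(k)_{j-i}}{(j-i)!}\,\frac{j!}{(\nu+k)_j}.$$
If $k\to\infty$ and $j/k\to y>0$, then $x_j\to b_{n,\nu}(y)$, because $\Gamma(t+a)/\Gamma(t)\sim t^a$. Divide by $\mu-1$ and use bounded convergence to get \eqref{conc}. Applying \eqref{conc} to the sets $\{u>t\}$ and integrating in $t$ gives \eqref{conc2}.
\end{proof}

\section{Singular values on standard Bergman spaces}\label{berg}
In this section $\psi:=\phi'$, so that $D(\phi)=\|\psi\|_2^2$ is the squared norm in $\cH_2$. We write $C_\nu(\phi):=H_{\bar\phi}^*H_{\bar\phi}$ on $\cH_\nu$. For $\mu\ge3$, let $M_\psi:\cH_{\mu-2}\to\cH_\mu$ be multiplication by $\psi$, and put
$$\Lambda_\mu(\psi):=M_\psi M_\psi^*.$$
Summing over an orthonormal basis of $\cH_{\mu-2}$ gives
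\begin{equation}\label{trL}
\tr\Lambda_\mu(\psi)=(\mu-1)\int_\D|\psi|^2(1-|z|^2)^2d\lambda=(\mu-1)D(\phi).
\end{equation}

\subsection{An expansion of the Hankel form}
\begin{proposition}\label{expansion}
Let $\nu\ge2$ and $D(\phi)<\infty$. For every trace class operator $\varrho\ge0$ on $\cH_\nu$,
\begin{equation}\label{series}
\tr\big(\varrho\,C_\nu(\phi)\big)=\sum_{k\ge1}c_k\tr\big(\Phi^k\varrho\cdot\Lambda_{\nu+k}(\psi)\big),\qquad c_k:=\frac{\nu-1}{(\nu+k-2)(\nu+k-1)^2}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{AFP} and \eqref{trL}, both sides are Hermitian forms in $\psi$ bounded by $\|\varrho\|D(\phi)$; note that $\sum_kc_k(\nu+k-1)=1$. So we may assume that $\phi$ is a polynomial.

{\bf Step 1.} We show that for $h\in\cH_\nu$,
\begin{equation}\label{onestep}
\langle C_\nu h,h\rangle_\nu-\langle C_\nu(zh),zh\rangle_\nu=\frac1{\nu^2}\langle\Lambda_{\nu+1}h,h\rangle_{\nu+1}+\frac{\nu-1}{\nu}\langle C_{\nu+1}h,h\rangle_{\nu+1}.
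\end{equation}
Both sides are bounded Hermitian forms on $\cH_\nu$. The functions $h_w(z)=(1-z\bar w)^{-\nu-1}$ depend anti-holomorphically on $w$ and span a dense subspace. By polarization it suffices to take $h=h_w$.

Let $M$ be multiplication by $\phi$ on $\cH_\nu$, so that $\langle C_\nu h,h\rangle_\nu=\|\phi h\|^2_\nu-\|M^*h\|^2_\nu$. We have
$$M^*K_w=\overline{\phi(w)}K_w,\qquad\partial_{\bar w}K_w=\nu zh,\qquad h=K_w+\bar wzh.$$
Differentiating the first identity in $\bar w$ gives
$$M^*(zh)=\overline{\phi(w)}\,zh+\frac{\overline{\psi(w)}}{\nu}K_w,\qquad M^*h=\overline{\phi(w)}\,h+\bar w\,\frac{\overline{\psi(w)}}{\nu}K_w .$$
In the difference of the squared norms the mixed terms cancel, since $\langle zh,K_w\rangle=w\langle h,K_w\rangle$. With \eqref{step} we get
$$\|M^*(zh)\|_\nu^2-\|M^*h\|_\nu^2=-\frac{\nu-1}{\nu}|\phi(w)|^2\|h\|_{\nu+1}^2+\frac{|\psi(w)|^2}{\nu^2}(1-|w|^2)^{1-\nu}.$$
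Now apply \eqref{step} to $\phi h$. The left-hand side of \eqref{onestep} becomes
$$\frac{\nu-1}{\nu}\Big(\|\phi h\|_{\nu+1}^2-|\phi(w)|^2\|h\|^2_{\nu+1}\Big)+\frac{|\psi(w)|^2}{\nu^2}(1-|w|^2)^{1-\nu}.$$
This equals the right-hand side, because $h$ is the reproducing kernel of $\cH_{\nu+1}$ at $w$.

{\bf Step 2.} Apply \eqref{onestep} to $h=z^rg$ and sum over $r\ge0$. The left-hand side telescopes, since $\|z^rg\|_\nu\to0$. Summing over the eigenvectors $g$ of $\varrho$, weighted by the eigenvalues, gives
$$\tr(\varrho\,C_\nu)=\frac1{\nu^2}\tr(\Phi\varrho\cdot\Lambda_{\nu+1})+\frac{\nu-1}{\nu}\tr(\Phi\varrho\cdot C_{\nu+1}).$$
Iterating $k$ times produces the first $k$ terms of \eqref{series} and the remainder
$$\frac{\nu-1}{\nu+k-1}\tr(\Phi^k\varrho\cdot C_{\nu+k}).$$
By \eqref{AFP} this is at most $\frac{\nu-1}{\nu+k-1}\|\varrho\|D(\phi)$, which tends to $0$.
\end{proof}

\subsection{The extremal symbols}
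The operator $\Lambda_\mu(1)$ is passive, since its entries are $(\mu-2)_j/(\mu)_j$.

\begin{lemma}\label{lambda}
Let $\|\psi\|_2=1$ and $\mu\ge3$. Then $\Lambda_\mu(\psi)\prec_w\Lambda_\mu(1)$. If $\mu>3$ and $S_m(\Lambda_\mu(\psi))=S_m(\Lambda_\mu(1))$ for some $m\ge1$, then $\psi$ is a multiple of $(1-\bar bz)^{-2}$ for some $b\in\D$.
\end{lemma}
\begin{proof}
For $\mu=3$ we have $\Lambda_3(\psi)=\Phi(\psi\otimes\psi)$, and Theorem \ref{passive} applies.

Let $\mu>3$. Put $a=\mu-2>1$ and $u=|\psi|^2(1-|z|^2)^2$. The operators $\Lambda_\mu(\psi)$ and $M_\psi^*M_\psi$ have the same singular values. By \eqref{conc2} on $\cH_a$,
\begin{align*}
\frac{S_m(\Lambda_\mu(\psi))}{\mu-1}&=\sup_{W\subset\cH_a,\ \dim W=m}\int_\D u\,\widetilde P_W\,d\lambda\\
&\le\int_0^\infty u^*\,b_{m,a}\,dy=\int_0^\infty\big(-b_{m,a}'(y)\big)\Big(\int_0^yu^*\Big)dy .
\end{align*}
The function $u$ is the Berezin transform of the rank one projection $\psi\otimes\psi$ on $\cH_2$. Hence \eqref{conc} gives $\int_0^yu^*\le y/(1+y)$. For $\psi=1$ both inequalities are equalities. This proves the majorization.

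If equality holds for some $m$, then $\int_0^yu^*=y/(1+y)$ for all $y$, because $b'_{m,a}<0$. Thus $\sup u=1$. Since $u$ tends to $0$ at the boundary, $u(b)=1$ for some $b\in\D$. This is the case of equality in $|\psi(b)|\le\|\psi\|_2\|K_b\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=\alpha+2$, and normalize $D(\phi)=1$. Let $V$ be spanned by $n$ orthonormal eigenvectors for the largest eigenvalues of $C_\nu(\phi)$. We use \eqref{series}, and estimate each term by Lemma \ref{abel}, \eqref{iter} and Lemma \ref{lambda}:
\begin{align*}
\sum_{j<n}s_j(H_{\bar\phi})^2&=\sum_{k\ge1}c_k\tr\big(\Phi^kP_V\cdot\Lambda_{\nu+k}(\psi)\big)\le\sum_{k\ge1}c_k\tr\big(\Phi^kP_n\cdot\Lambda_{\nu+k}(1)\big)\\
&=\tr\big(P_nC_\nu(z)\big)=\frac{n}{n+\alpha+1}.
\end{align*}

If equality holds, then it holds in the term $k=2$. By Lemmas \ref{abel} and \ref{lambda}, $\phi'$ is a multiple of $(1-\bar bz)^{-2}$, so $\phi$ is a M\"obius transformation. Conversely, such a $\phi$ is an affine function of an automorphism of $\D$. Composing the symbol with an automorphism replaces $C_\nu$ by a unitarily equivalent operator, so equality holds for all $n$.
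\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows by subtracting Theorem \ref{main} from \eqref{AFP}. Write $a_j=s_j(H_{\bar\phi})^2$. Since $\sum_j(a_j-\theta)^+=\max_n\sum_{j<n}(a_j-\theta)$, we have
$$\sum_j(a_j-\theta)^+\le\sum_j(D(\phi)\sigma_j-\theta)^+\qquad\text{for all }\theta\ge0.$$
Every $h$ as in (2) is a positive superposition of the functions $(t-\theta)^+$. This gives (2), and (3) for $p\ge2$.

The two sequences have the same sum, so also $\sum_j\min(a_j,\theta)\ge\sum_j\min(D(\phi)\sigma_j,\theta)$. Integrating against $\theta^{p/2-2}d\theta$ gives (3) for $p<2$.

Finally, let $\phi:\D\to\Omega$ be a Riemann map. Then $H_{\bar z}$ on $A^2(\Omega)$ is unitarily equivalent to $H_{\bar\phi}$ on $A^2_0$, and $D(\phi)=A(\Omega)/\pi$. This gives \eqref{iso} and its case of equality.
\end{proof}

\section{General symbols on the Fock space}\label{secfock}
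For $t>0$ let $d\gamma_t=\frac t\pi e^{-t|z|^2}dA$, and let $F_t$ be the space of entire functions in $L^2(\gamma_t)$. Thus $F_1=F^2$. For $s>0$ let $Z_r:F_1\to F_{1+s}$ be multiplication by $z^r$, and define
$$\cA_s\varrho:=\sum_{r\ge0}\frac{s^r}{r!}Z_r\varrho Z_r^* .$$
This operator on $F_{1+s}$ has trace $(1+s)\tr\varrho$.

The next lemma is known: part (1) is due to De Palma, Trevisan and Giovannetti \cite{DTG}, and part (2) to De Palma \cite{DP}. We indicate how it follows from Section \ref{rear}.

\begin{lemma}\label{flat}
\begin{enumerate}
\item If $V\subset F_1$ has dimension $n$, then $\cA_sP_n$ is passive and $\cA_sP_V\prec_w\cA_sP_n$.
\item If $w_0,\dots,w_{m-1}$ are orthonormal in $F_t$, $e_j$ are the normalized monomials, and $q$ is measurable, then
$$\int|q|\sum_{j<m}|w_j|^2\,d\gamma_t\le\int q^*(|z|^2)\sum_{j<m}|e_j|^2\,d\gamma_t .$$
\end{enumerate}
\end{lemma}
\begin{proof}
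Identify all spaces with $\ell^2$ through their normalized monomials.

(1) We have $\Phi^k\varrho=\sum_rA_r\varrho A_r^*$, where $A_re_i=a_{r,i}e_{i+r}$ and
$$a_{r,i}^2=\frac{(k)_r}{r!}\frac{(\nu)_i}{i!}\frac{(i+r)!}{(\nu+k)_{i+r}}\longrightarrow\binom{i+r}{r}\frac{s^r}{(1+s)^{i+r}}\qquad(\nu\to\infty,\ k/\nu\to s).$$
The limits are the corresponding coefficients for $\cA_s$. Each matrix entry of $\Phi^k\varrho$ is a finite sum, so $\Phi^k\varrho\to\cA_s\varrho$ entrywise. The functional $S_m$ is lower semicontinuous under entrywise convergence of positive contractions. For passive operators it is a sum of $m$ entries. Hence (1) follows from \eqref{iter}.

(2) By dilation we may take $t=1$. Let $W$ be the span of the $w_j$, viewed in $\cH_\nu$. As $\nu\to\infty$, the function $\widetilde P_W(z/\sqrt\nu)$ converges boundedly to $e^{-|z|^2}\sum_j|w_j(z)|^2$. For a bounded set $E\subset\C$, apply \eqref{conc} to $E/\sqrt\nu$, multiply by $\nu$ and let $\nu\to\infty$. This gives
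$$\int_E\sum_{j<m}|w_j|^2d\gamma_1\le\int_0^{A(E)/\pi}\sum_{j<m}\frac{y^j}{j!}e^{-y}\,dy,$$
which is (2) for $q=\chi_E$. Monotone convergence and integration over level sets give the general case.
\end{proof}

For $q\in L^2(\C)+L^\infty(\C)$, let $T_q^{(t)}$ be the Toeplitz operator with symbol $q$ on $F_t$. It is bounded, because $|g|^2e^{-t|z|^2}\le\|g\|^2$ for $g\in F_t$. The following is the counterpart of Proposition \ref{expansion}.

\begin{proposition}\label{expansion2}
Let $f\in\mathcal S$ and $q=\bar\partial f\in L^2(\C)+L^\infty(\C)$. Then $H_f$ is bounded, and for every finite-dimensional $V\subset F_1$,
$$\tr(P_VH_f^*H_f)=\int_0^\infty\tr\Big(\cA_sP_V\cdot\big|T_q^{(1+s)}\big|^2\Big)\frac{ds}{(1+s)^3}.$$
\end{proposition}
\begin{proof}
The function $H_fg$ is the solution of least norm of $\bar\partial u=v$, where $v=qg\in L^2(\gamma_1)$. On $L^2(\gamma_1)$ we have $\bar\partial^*=-\partial+\bar z$ and $\bar\partial\bar\partial^*=\mathcal N+1$, where $\mathcal N=\bar\partial^*\bar\partial$. Hence
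$$\|H_fg\|^2=\langle(\mathcal N+1)^{-1}v,v\rangle=\int_0^1\langle\theta^{\mathcal N}v,v\rangle\,d\theta\le\|v\|^2 .$$
In particular $H_f$ is bounded.

Put $\theta=s/(1+s)$, so that $d\theta=(1+s)^{-2}ds$. By Mehler's formula, $\theta^{\mathcal N}$ has kernel $(1+s)e^{z\bar w-s|z-w|^2}$ with respect to $\gamma_1$. Therefore
\begin{align*}
\langle\theta^{\mathcal N}v,v\rangle&=\frac1{1+s}\iint e^{(1+s)z\bar w}\,e^{sw\bar z}\,v(w)\overline{v(z)}\,d\gamma_{1+s}(w)\,d\gamma_{1+s}(z)\\
&=\frac1{1+s}\sum_{r\ge0}\frac{s^r}{r!}\big\|T_q^{(1+s)}(z^rg)\big\|^2_{F_{1+s}} .
\end{align*}
In the last step we expanded $e^{sw\bar z}$. This is legitimate, since the resulting series of absolute values is dominated by a constant times
$$e^{-|z-w|^2/2}\,|v(z)|e^{-|z|^2/2}\,|v(w)|e^{-|w|^2/2}.$$
It remains to integrate in $s$ and to sum over an orthonormal basis of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fock}]
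Write $q^\#(z)=q^*(|z|^2)=\bar\partial f^\#$. Since $Q(t)\le C(\sqrt t+t)$, the symbol $f^\#$ satisfies the assumptions of the theorem.

Fix $t>1$. The operator $T^{(t)}_{q^\#}$ is diagonal, with entries $\frac1{j!}\int_0^\infty q^*(y/t)y^je^{-y}dy$. These are non-increasing in $j$ because $q^*$ is non-increasing. So this operator is passive. For two orthonormal systems $\{w_j\}$ and $\{w_j'\}$ in $F_t$, Lemma \ref{flat}(2) gives
$$\Big|\sum_{j<m}\langle T_q^{(t)}w_j,w_j'\rangle\Big|\le\frac12\int|q|\sum_{j<m}\big(|w_j|^2+|w_j'|^2\big)\,d\gamma_t\le S_m\big(T^{(t)}_{q^\#}\big).$$
The supremum of the left-hand side is $S_m(T_q^{(t)})$. Thus $T_q^{(t)}\prec_wT_{q^\#}^{(t)}$. Weak majorization is preserved by squaring, so $|T_q^{(t)}|^2\prec_w(T_{q^\#}^{(t)})^2$.

Now let $\dim V=n$. Apply Proposition \ref{expansion2} to $f$ and to $f^\#$, and compare the integrands by Lemmas \ref{abel} and \ref{flat}(1). We obtain
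\begin{equation}\label{last}
\tr(P_VH_f^*H_f)\le\tr(P_nH_{f^\#}^*H_{f^\#})=\sum_{j<n}\|H_{f^\#}e_j\|^2 .
\end{equation}
Taking $f=f^\#$ in \eqref{last} shows that the last sum equals $\sum_{j<n}s_j(H_{f^\#})^2$ for every $n$. Taking the supremum over $V$ proves the inequality of the theorem.

It also follows that $s_j(H_{f^\#})=\|H_{f^\#}e_j\|$. We have $f^\#e_j=Q(|z|^2)z^{j-1}/\sqrt{j!}$. Its projection onto $F_1$ is a multiple of $z^{j-1}$ when $j\ge1$, and is zero when $j=0$. Polar coordinates give \eqref{explicit}.
\end{proof}

\section{Putnam's inequality on arbitrary domains}\label{secput}
We prove two upper bounds for $\|H_{\bar\phi}g\|^2$ whose weights add up to a constant.

\begin{lemma}\label{hardy}
Let $\Omega$, $\omega$ and $\phi$ be as in Theorem \ref{putnam}. Let $W\in C^2(\Omega)$ be positive, with $-\partial\bar\partial W\ge|\phi'|^2$. Then
$$\|H_{\bar\phi}g\|^2\le\int_\Omega W|g|^2\,\omega\,dA\qquad\text{for all }g\in A^2_\omega .$$
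\end{lemma}
\begin{proof}
For $v\in C_c^\infty(\Omega)$ put $\bar\partial^*v=-e^{\varphi}\partial(e^{-\varphi}v)$. By Weyl's lemma these functions are dense in the orthogonal complement of $A^2_\omega$.

Let $u=ve^{-\varphi/2}$, $D_1=\partial-\frac12\partial\varphi$ and $D_2=\bar\partial+\frac12\bar\partial\varphi$. Integration by parts gives
$$\|\bar\partial^*v\|^2=\int|D_1u|^2dA=\int|D_2u|^2dA+\int\partial\bar\partial\varphi\,|u|^2dA\ge\int|D_2u|^2dA .$$
Since $\partial|u|^2=\bar u\,D_1u+u\,\overline{D_2u}$, the Lipschitz function $\eta=|u|$ satisfies $|\partial\eta|^2\le\frac12(|D_1u|^2+|D_2u|^2)$ almost everywhere. Hence
$$\|\bar\partial^*v\|^2\ge\int|\partial\eta|^2dA=\int W^2\Big|\partial\frac{\eta}{W}\Big|^2dA-\int\frac{\partial\bar\partial W}{W}\,\eta^2dA\ge\int\frac{|\phi'|^2}{W}|v|^2\omega\,dA .$$
By the Cauchy--Schwarz inequality,
$$|\langle\bar\phi g,\bar\partial^*v\rangle|^2=|\langle\overline{\phi'}g,v\rangle|^2\le\|\bar\partial^*v\|^2\int_\Omega W|g|^2\omega\,dA .$$
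Taking the supremum over $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{putnam}]
We may assume that $\phi$ is not constant. Then $U:=\phi(\Omega)$ is a bounded open set. Put $R^2=A(U)/\pi$ and
$$\xi(\zeta):=\frac1\pi\int_U\frac{dA(w)}{\zeta-w}.$$
The Ahlfors--Beurling inequality \cite{AB} states that $|\xi|\le R$ on $\C$.

On $U$ we have $\bar\partial\xi=1$, so $\xi=\bar\zeta+h$ with $h$ bounded and holomorphic. Thus $\bar\phi$ and $\xi\circ\phi$ define the same Hankel operator, and
\begin{equation}\label{first}
\|H_{\bar\phi}g\|^2\le\int_\Omega|\xi\circ\phi|^2|g|^2\omega\,dA .
\end{equation}

Let $W:=R^2-|\xi\circ\phi|^2\ge0$. Then
$$-\partial\bar\partial W=\big(1+|h'\circ\phi|^2\big)|\phi'|^2\ge|\phi'|^2 .$$
So $W$ is a nonconstant superharmonic function, and $W>0$ by the minimum principle. Lemma \ref{hardy} gives
\begin{equation}\label{second}
\|H_{\bar\phi}g\|^2\le\int_\Omega\big(R^2-|\xi\circ\phi|^2\big)|g|^2\omega\,dA .
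\end{equation}
Adding \eqref{first} and \eqref{second}, we obtain $2\|H_{\bar\phi}g\|^2\le R^2\|g\|^2$. For $\Omega=\D$, $\varphi=0$ and $\phi=z$ we have $R=1$ and $\|H_{\bar z}\|^2=\sigma_0=1/2$.
\end{proof}

\end{document}
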